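# The number of DNA sequence profiles at every read length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiah, Puleo and Milenkovic found the order of growth of the number of $\ell$-gram profiles of $q$-ary words of length $n$ when $\ell$ is fixed. We determine the logarithm of this number asymptotically, uniformly in $\ell$. It is $(1+o(1))q^\ell\Phi(n/q^\ell)$ for a single concave function $\Phi$. This gives the capacity of the DNA storage channel in the critical window $\ell=\log_q n+O(1)$. Above this window we find the optimal redundancy with its sharp constant: it is asymptotic to $(q-1)n^2/(4q^\ell)$ nats, up to an additive $O(\log n)$.

## 1. Introduction

Fix $q\ge2$ and let $\Sigma=\mathbb Z/q\mathbb Z$. The *profile* of a word records how often each $\ell$-gram (substring of length $\ell$) occurs in it. Let $P(n,\ell)$ be the number of profiles of words in $\Sigma^n$. This is also the largest size of a code whose words can be identified from their $\ell$-grams. Throughout, $2\le\ell\le n$ and
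$$N=q^\ell,\qquad M=q^{\ell-1},\qquad D=N-M,\qquad \alpha=n/N .$$
Logarithms are natural. Implied constants depend only on $q$, except in the statement and proof of Theorem 4.

The de Bruijn graph $G$ has vertex set $\Sigma^{\ell-1}$ and edge set $\Sigma^\ell$, each edge running from its prefix to its suffix. Profiles are the edge-count vectors of walks of length $n-\ell+1$. Profiles of closed walks are called *closed*. For $S\subseteq\Sigma^\ell$, let $G(S)$ be the subgraph formed by the edges in $S$, and let $V(S)$ be its vertex set.

### Previous results

**Fixed $\ell$.** The main theorem of Kiah, Puleo and Milenkovic [1] concerns a fixed strongly connected $G(S)$. It says that the number of closed profiles has order $n^{|S|-|V(S)|}$ when $n-\ell+1$ is divisible by all cycle lengths. For $S=\Sigma^\ell$ this number is asymptotic to $c(q,\ell)n^D$, and $P(n,\ell)$ has order $n^D$; see also Jacquet, Knessl and Szpankowski [2]. These estimates are not uniform in $\ell$.

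**Growing $\ell$.** Chang, Chrisnata, Ezerman and Kiah [3] showed that the rate $n^{-1}\log_qP(n,\ell)$ tends to 1 for $\ell\ge2\log_qn+2$. Their bound $P(n,\ell)\le\binom{n-\ell+N}{N-1}$ gives rate 0 when $\alpha\to\infty$. They asked for the rate in the range $\log_qn\le\ell\le2\log_qn$. Later work [4–7] used words with no repeated $(\ell-1)$-gram, called *repeat-free* words:

- Elishco, Gabrys, Yaakobi and Médard [5] obtained rate 1 for $\ell\ge a\log_qn$ with $a>1$.
- The local lemma bounds the redundancy by $O(n^2/q^\ell)$ when $\alpha\ell$ is sufficiently small [5, 6].
- Explicit codes reach rate 1 for $\ell\ge\log_qn+3\log_q\log_qn+O(1)$ [7].

To my knowledge, no matching lower bound on the redundancy was known, and the rate was not known to converge when $\alpha$ tends to a positive constant.

### New results

**Theorem 1.** There are a constant $\kappa=\kappa_q$ and a concave nondecreasing function $\Phi=\Phi_q:(0,\infty)\to(0,\infty)$, defined in (4), such that for all $2\le\ell\le n$,
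$$\log P(n,\ell)=q^\ell\,\Phi(n/q^\ell)+O\!\left(q^\ell\,\frac{\log\ell}{\sqrt\ell}\right).$$
Moreover, $\Phi(\alpha)=(1-1/q)\log\alpha+\kappa+O(1/\alpha)$ as $\alpha\to\infty$, and
$$\log c(q,\ell)=-D\log N+\kappa N+O(N\log\ell/\sqrt\ell).$$

The error term does not depend on $n$. So for fixed $\ell$, Theorem 1 recovers the order of growth $n^D$.

**Theorem 2.** If $\alpha\le1$, then
$$n\log q-\log P(n,\ell)=\bigl(1+O(\alpha^{1/5})\bigr)\frac{(q-1)n^2}{4q^\ell}+O(\log n).$$

We also show that the main term for repeat-free codes is at least twice as large (Section 5.1).

**Corollary 3.** As $n\to\infty$, uniformly in $2\le\ell\le n$,
$$\log P(n,\ell)\sim q^\ell\,\Phi(n/q^\ell).$$
As $\alpha\to0$, we have $\Phi(\alpha)=\alpha\log q-\frac{q-1}4\alpha^2+O(\alpha^{11/5})$. The limiting rate $\Phi(\alpha)/(\alpha\log q)$ decreases continuously and strictly from 1 to 0. In particular, the rate tends to 1 if and only if $\ell-\log_qn\to+\infty$.

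Let $C(n,d;S)$ be the largest number of words of length $n$, with all $\ell$-grams in $S$, whose profiles are pairwise at $L_1$-distance at least $2d$. These are the error-correcting codes of [1].

**Theorem 4.** Let $\ell\to\infty$ with $n/q^\ell\to\alpha_*\in(0,\infty)$ and $1\le d=o(n)$. Suppose that $G(S)$ is strongly connected with diameter $\ell^{O(1)}$, and that $|\Sigma^\ell\setminus S|\le q^{(1-c)\ell}$ for a fixed $c>0$. Then
$$\log C(n,d;S)=(\Phi(\alpha_*)+o(1))\,q^\ell .$$

For example, $S$ may be the set of DNA $\ell$-grams with GC-content between 45% and 55%. The size condition follows from Hoeffding's inequality, and the paths constructed in [1, Appendix A] have length $O(\ell^2)$.

A preliminary lemma also sharpens the theorem of [1] for arbitrary $S$.

**Proposition 5.** Let $G(S)$ be strongly connected. There is $c(S)>0$ such that, whenever $m=n-\ell+1>2|S|^3$ is divisible by the *greatest common divisor* of the cycle lengths, the number of closed profiles lies between the two values $c(S)(m\pm2|S|^3)^{|S|-|V(S)|}$.

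We do not obtain closed forms for $\Phi$ or $\kappa$, although (7) approximates $\Phi$ at an effective rate. Our codes are not explicit.

## 2. Preliminaries

A *circulation* is a real function on edges with inflow equal to outflow at every vertex. Its *total* is the sum of its entries. An *$\mathbb N$-circulation* has nonnegative integer entries. By Euler's theorem, one with connected support is a closed profile.

We use the standard integrality property of flows: every circulation $f$ is a convex combination of integer circulations $u$ with $\lfloor f\rfloor\le u\le\lceil f\rceil$. We call these the *roundings* of $f$.

Let $Z(m)$ count the $\mathbb N$-circulations of total $m$ on $G$. Since $G$ has a loop, $Z$ is nondecreasing. Reading a word cyclically gives an $\mathbb N$-circulation of total $n$. Together with the first and last $\ell-1$ letters, it determines the profile. Hence
$$P(n,\ell)\le M^2Z(n).\tag{1}$$

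Put $g(x)=(1+x)\log(1+x)-x\log x$, the largest entropy of an $\mathbb N$-valued variable of mean $x$. We use these standard facts:

- A random vector in $\mathbb N^K$ with expected sum at most $s$ has entropy at most $Kg(s/K)$. This bound increases with both $K$ and $s$.
- Consequently, at most $e^{Kg(s/K)}$ vectors in $\mathbb N^K$, and at most $e^{2Kg(s/K)}$ vectors in $\mathbb Z^K$, have $L_1$-norm at most $s$.
- We have $g(x)=O(\log(2+x))$, and $g(x)=O(x\log(1/x))$ for $x\le1/2$.

**Lemma 6 (joining components).** Let $\ell$ be large and $J=\lceil5\log_q\ell\rceil$. Let $\mathcal U$ be a set of $\mathbb N$-circulations of total $m$ whose supports have at most $\gamma$ components. Then there are at least
$$Y=|\mathcal U|\exp(-2Ng(4J\gamma/N))$$
closed profiles of total $m+q^{\ell-J}$. If all entries in $\mathcal U$ are at most $B$, these profiles can be taken with entries at most $q^JB+1$. Also, $P(n,\ell)\ge Y/M$ whenever $n\ge m+N/\ell^5+\ell$.

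*Proof.* Write $u\in\mathcal U$ as a sum of at most $\gamma$ closed walks. View them as closed walks in the de Bruijn graph with vertex set $\Sigma^{\ell-J}$, where an $\ell$-gram is a window of $J$ consecutive steps. Fix a Hamiltonian cycle of that graph, and splice each walk into it at a common vertex.

A splice exchanges the successors of two steps, so it alters at most $2J$ windows. The resulting profile is therefore within $L_1$-distance $4J\gamma$ of $u$ plus a fixed vector. This gives the count $Y$. Splicing preserves the counts of $(\ell-J)$-grams, which gives the bound on entries.

Finally, pad the corresponding words with zeros to length $n$. The old profile is determined by the new profile and the last $\ell-1$ letters of the old word. ∎

## 3. Long words

**Lemma 7.** Consider a strongly connected digraph with $\Delta$ more edges than vertices. Let $h$ be a positive circulation of total $W$. Suppose that every circulation $f$ of total 0 satisfies $|f-u|<h$ coordinatewise for some integer circulation $u$ of total 0.

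Then there is $c>0$ with the following property. If $m>W$ is the total of some integer circulation, there are at least $c(m-W)^\Delta$ positive integer circulations of total $m$, and at most $c(m+W)^\Delta$ nonnegative ones.

*Proof.* The circulations of total 0 form a space of dimension $\Delta$, and the integer ones form a full lattice $\Lambda$ in it. By hypothesis, $\Lambda$ has a measurable fundamental domain $Q\subseteq\{|f|<h\}$. Normalize volume so that $Q$ has volume 1. Let $c$ be the volume of the polytope $\Pi$ of nonnegative circulations of total 1.

The sets $u+Q$, for integer circulations $u$ of total $m$, tile the circulations of total $m$. The tiles with $u\ge0$ lie in $(m+W)\Pi-h$. The tiles with $u>0$ cover $(m-W)\Pi+h$. Compare volumes. ∎

*Proof of Proposition 5.* The totals of integer circulations are exactly the multiples of the gcd of the cycle lengths. A rounding of a circulation of total 0 has total in $(-|S|,|S|)$. Choose a shortest list of signed cycles whose addition makes this total 0.

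Add the cycles one at a time, always with sign opposite to the current total. The total stays in $(-|S|,|S|)$, and by minimality no value repeats. So fewer than $2|S|$ cycles are used.

Let $h_0$ be the sum, over all edges, of one cycle through that edge. Lemma 7 now applies with $h=2|S|h_0$, whose total is at most $2|S|^3$. ∎

For $G$ itself, we can correct the total on a loop, so we may take $W=2N$. Here $c=c(q,\ell)$. Put $\kappa_\ell=(\log c(q,\ell)+D\log N)/N$. Positive integer circulations of total $n-\ell+1$ are profiles. So Lemma 7 and (1) give
$$\frac{\log P(n,\ell)}N=\Bigl(1-\frac1q\Bigr)\log\alpha+\kappa_\ell+O\Bigl(\frac1\alpha+\frac\ell N\Bigr)\qquad(\alpha\ge6).\tag{2}$$

*Remark.* The conjecture in [1, Section VII] also follows by comparing volumes. Impose $d$ homogeneous linear congruences modulo a prime $p$, and let $p\mid m$. The integer circulations of total $m$ that satisfy them include $m$ times a loop. They form a coset of a sublattice of $\Lambda$ of index at most $p^d$. So the number of positive ones has leading coefficient at least $c(q,\ell)/p^d$, as conjectured.

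## 4. The critical window

### 4.1 Cutting the graph into butterflies

The *butterfly* $T_k$ has vertices $(i,x)$, with level $0\le i\le k$ and $x\in\Sigma^k$. Its $i$-th layer has an edge from $(i-1,x)$ to $(i,x')$ whenever $x$ and $x'$ agree outside coordinate $i$. It has $E_k=kq^{k+1}$ edges. There is exactly one path from each source (level 0) to each sink (level $k$).

The next lemma uses the random minimizer construction [8, 9]. Related descriptions of de Bruijn graphs appear in [10, 11].

**Lemma 8.** For large $\ell$ there is a set of $O(N/\ell)$ vertices of $G$, called *cut vertices*, with the following property. Splitting each of them into a source and a sink turns $G$ into a disjoint union of butterflies.

*Proof.* Let $r=\lfloor\ell/5\rfloor$ and order $\Sigma^r$ uniformly at random. Let $U$ consist of the words of length $2r$ whose first or last $r$-gram is least among their $r$-grams, with ties allowed.

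A word with distinct $r$-grams belongs to $U$ with probability $2/(r+1)$. The other words form a fraction $O(r^2q^{-r})$. So we can fix an order for which $U$ has density $O(1/r)$. Every word of length $3r$ contains a member of $U$, starting or ending at a least $r$-gram.

Call $v$ a cut vertex if its test window $v_{r+2}\cdots v_{3r+1}$ lies in $U$. There are at least $r+1$ letters on each side of this window. Among any $r+1$ consecutive vertices of a walk, one is a cut vertex. So each edge lies on a walk of some length $h\le r+1$ whose ends are cut vertices and whose interior vertices are not.

Such a walk spells $xzy$ with $|x|=|y|=h$, and its $i$-th vertex is $x_{i+1}\cdots x_h\,z\,y_1\cdots y_i$. All its test windows lie inside $z$. Hence every choice of $x,y\in\Sigma^h$ gives another such walk.

In the split graph, the union of these walks contains every edge at each of its vertices, so it is a component. A vertex in it determines $i$, as its distance from the sources. Sending that vertex to $(i,\,y_1\cdots y_ix_{i+1}\cdots x_h)$ identifies the component with $T_h$. ∎

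Every directed cycle meets a cut vertex. So the support of any $\mathbb N$-circulation has $O(N/\ell)$ components. Also, each source has $q$ outgoing edges, and all layers of a butterfly have the same size. Therefore
$$\text{any }O(k)\text{ layers from each butterfly contain }O(kN/\ell)\text{ edges in all.}\tag{3}$$

### 4.2 The function $\Phi$

A *flow* on $T_k$ is an $\mathbb N$-valued edge function $f$ that is conserved at levels $1,\dots,k-1$. Write $|f|$ for the sum of its entries. Define
$$W_k(\beta)=\sum_fe^{-\beta|f|},\qquad \varphi_k(\alpha)=\inf_{\beta>0}\Bigl(\beta\alpha+\frac{\log W_k(\beta)}{E_k}\Bigr),\qquad \Phi(\alpha)=\inf_{k\ge1}\varphi_k(\alpha).\tag{4}$$
The functions $\varphi_k$ and $\Phi$ are concave and nondecreasing, hence continuous on $(0,\infty)$. Since $1\le W_k(\beta)\le(1-e^{-\beta})^{-E_k}$, we have $0\le\Phi\le\varphi_k\le g$.

**Proposition 9.** There is $C=C(q)$ such that, for large $\ell$, $1\le k\le\sqrt\ell$, any $n\ge1$ and $\eta=Ck/\ell$,
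$$\varphi_k(\alpha)-\frac{C\log(2+\alpha)}k\ \le\ \frac{\log Z(n)}N\ \le\ \varphi_k(\alpha)+\eta\,g(\alpha/\eta).\tag{5}$$

*Proof.* Any $k$ consecutive layers of a butterfly form a disjoint union of copies of $T_k$, one for each value of the other coordinates.

**Upper bound.** By (3), all but at most $\eta N$ edges of $G$ can be partitioned into at most $N/E_k$ such copies. For every $\beta>0$, an $\mathbb N$-circulation of total $n$ has at most $e^{\beta n}W_k(\beta)^{N/E_k}$ possible restrictions to these copies. It has at most $e^{\eta Ng(\alpha/\eta)}$ possible restrictions to the remaining edges.

**Lower bound.** We choose a short list of boundary conditions on $T_k$, and then fit translates of them together exactly.

*Step 1: boundary conditions.* Put $K=q^k$. The *boundary* of a flow is the pair $a,b:\Sigma^k\to\mathbb N$ of its source outflows and sink inflows. These have a common sum $s$, the *value*, and $|f|=ks$. Let $F(a,b)$ count the flows with boundary $(a,b)$.

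For $z,z'\in\Sigma^k$, the map
$$(i,x)\mapsto\bigl(i,\ x+(z'_1,\dots,z'_i,z_{i+1},\dots,z_k)\bigr)$$
is an automorphism of $T_k$. So $F(a,b)$ is unchanged when the arguments of $a$ and $b$ are translated independently. Reversing both the levels and the coordinates gives $F(b\circ\mathrm{rev},a\circ\mathrm{rev})=F(a,b)$.

Choose $\beta$ so that the distribution $e^{-\beta|f|}/W_k(\beta)$ has $\mathbb E|f|=\alpha E_k$. Its entropy is at least $E_k\varphi_k(\alpha)$. The boundary has mean value $q\alpha K$, so its entropy is at most $2Kg(q\alpha)$. Given the boundary, the flow is uniform. Hence
$$\mathbb E\log F(a,b)\ge E_k\varphi_k(\alpha)-2Kg(q\alpha).$$

By Carathéodory's theorem, some distribution on at most three boundaries has the same means of $s$ and of $\log F$. Round its weights down to multiples of $1/K$, and give the remaining weight to the zero boundary. This does not increase the mean value.

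Suppose a weight $\theta\in(0,1/K]$ is removed from a boundary of value $s$. Then $\theta s\le q\alpha K$, so the mean of $\log F$ falls by at most $\theta E_kg(\alpha/\theta)\le E_kg(K\alpha)/K$.

We thus obtain boundaries $(a_\tau,b_\tau)$ of values $s_\tau$, indexed by $\tau\in\Sigma^k$, and a number $\alpha'\le\alpha$, such that
$$\frac1K\sum_\tau s_\tau=q\alpha'K,\qquad \frac1K\sum_\tau\log F(a_\tau,b_\tau)\ge E_k\Bigl(\varphi_k(\alpha)-O\Bigl(\frac{\log(2+\alpha)}k\Bigr)\Bigr).\tag{6}$$

*Step 2: filling one butterfly $T_h$ from Lemma 8.* If $h<5k$, put $\alpha'$ on every edge. Otherwise let $p=\lfloor h/k\rfloor$, and put $\alpha'$ on every edge beyond level $pk$.

Split the first $pk$ coordinates of $x\in\Sigma^h$ into blocks of length $k$. Let $y_j$ be the $j$-th block, reversed when $j$ is even, and set $\tau=y_1+y_p$. Prescribe the amount passing through the vertex $(jk,x)$ to be
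$$\begin{cases}q\alpha'&j\in\{0,p\},\\ s_\tau/K&j\in\{1,p-1\},\\ a_\tau(y_j+y_{j+1})&2\le j\le p-2,\ j\text{ even},\\ b_\tau(y_j+y_{j+1})&2\le j\le p-2,\ j\text{ odd}.\end{cases}$$

Call the part between levels $(j-1)k$ and $jk$ *slab $j$*. Within one copy of $T_k$ in slab $j$, only $y_j$ varies. The prescribed inputs and outputs of that copy have equal sums: $q\alpha'K$ if $j\in\{1,p\}$, and $s_\tau$ otherwise.

Since every source is joined to every sink, some nonnegative real flow has these inputs and outputs. Fix one in each copy in slabs $1,2,p-1,p$.

In every other slab, the boundary of a copy is a translate of $(a_\tau,b_\tau)$ for odd $j$, and of $(b_\tau\circ\mathrm{rev},a_\tau\circ\mathrm{rev})$ for even $j$. The copy therefore admits exactly $F(a_\tau,b_\tau)$ integer flows, and we choose one freely. Each $\tau$ occurs equally often in each of these slabs.

*Step 3: regluing and rounding.* Every source and sink carries $q\alpha'$, and every layer has mean $\alpha'$. So regluing the cut vertices gives a nonnegative real circulation on $G$ of total $\alpha'N\le n$.

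Take a rounding of total at most $n$. It retains the freely chosen integer flows, so different choices give different circulations. By (3), the free copies cover a fraction $1-O(k/\ell)=1-O(1/k)$ of the edges. By (6), we obtain at least
$$\exp\Bigl(N\varphi_k(\alpha)-O\bigl(N\log(2+\alpha)/k\bigr)\Bigr)$$
$\mathbb N$-circulations of total at most $n$. There are at most $(n+1)Z(n)$ such circulations, and $\log(n+1)$ is absorbed in the error. ∎

The circulations just constructed have all entries at most $1+\alpha q^{2k+1}$. We use this in the proof of Theorem 4.

### 4.3 Proof of Theorem 1

Fix $\alpha$, $k$ and $k'$, take $n=\lfloor\alpha N\rfloor$, and let $\ell\to\infty$. Comparing the lower bound in (5) for $k$ with the upper bound for $k'$ gives
$$\varphi_k(\alpha)-\frac{C\log(2+\alpha)}k\le\Phi(\alpha)\le\varphi_k(\alpha).\tag{7}$$

Now let $\ell$ be large and $\alpha\le\ell$. Taking $k=\lfloor\sqrt\ell\rfloor$ in (5) and (7) gives
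$$\log Z(n)=N\Phi(\alpha)+O(N\log\ell/\sqrt\ell).$$
The required upper bound on $P(n,\ell)$ follows from (1).

For the lower bound, put $m=n-\lceil N/\ell\rceil$. If $m\le0$, then $N\Phi(\alpha)\le Ng(2/\ell)$ is within the error term. Otherwise, Lemma 6 with $\gamma=O(N/\ell)$ gives
$$\log P(n,\ell)\ge\log Z(m)-O(N\log^2\ell/\ell).$$
A nonnegative concave function on $(0,\infty)$ is subadditive, so $\Phi(m/N)\ge\Phi(\alpha)-g(2/\ell)$. This proves the main estimate for $\alpha\le\ell$.

Comparing it with (2), for $6\le\alpha\le\ell$, yields
$$\kappa_\ell=\Phi(\alpha)-(1-1/q)\log\alpha+O(1/\alpha+\log\ell/\sqrt\ell).$$
Letting first $\ell$ and then $\alpha$ tend to infinity shows that $(\kappa_\ell)$ is a Cauchy sequence. Call its limit $\kappa$. Letting $\ell\to\infty$ gives the expansion of $\Phi$. Taking $\alpha=\ell$ then gives $\kappa_\ell=\kappa+O(\log\ell/\sqrt\ell)$, which is the claim about $c(q,\ell)$.

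Substituting these two facts in (2) proves the main estimate for all $\ell\ge2$ and $\alpha\ge\max(6,\ell)$. Only finitely many pairs $(n,\ell)$ remain, and they are absorbed in the constant. ∎

### 4.4 Proof of Theorem 4

The upper bound follows from Theorem 1. For the lower bound, fix $0<\alpha_1<\alpha_*$. Run the construction of Proposition 9 with total at most $\lfloor\alpha_1N\rfloor$ and $k=\lfloor\sqrt\ell\rfloor$. Keep the circulations with the most common total, and apply Lemma 6.

We get at least $e^{(\Phi(\alpha_1)-o(1))N}$ closed walks with distinct profiles. Each has length at most $(\alpha_1+o(1))N$ and uses every edge at most $q^{O(\sqrt\ell)}$ times. So each has at most $q^{(1-c)\ell+O(\sqrt\ell)}$ steps outside $S$.

Delete those steps. Link the remaining segments to one another, and to a fixed final vertex, by shortest paths in $G(S)$. This changes each profile by $o(N)$ in $L_1$, so it reduces the number of distinct profiles by a factor of at most $e^{o(N)}$.

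Keep the walks of the most common length, and append one fixed walk in $G(S)$ to reach length $n-\ell+1$. An $L_1$-ball of radius $2d=o(N)$ has $e^{o(N)}$ integer points. Greedy selection therefore gives a code of size at least $e^{(\Phi(\alpha_1)-o(1))N}$. Let $\alpha_1\uparrow\alpha_*$. ∎

## 5. The optimal redundancy

We now prove Theorem 2. Put
$$\lambda=\frac{(q-1)n^2}{4N}=\frac{q-1}4\,\alpha n,\qquad\varepsilon=\alpha^{1/5}.$$
We may assume that $\alpha$ is below a small constant and that $n$ is large. Otherwise the theorem follows from $1\le P(n,\ell)\le q^n$.

For $u\in\mathbb N^{\Sigma^\ell}$, define
$$d_v=\sum_{a\in\Sigma}u_{va},\qquad w(u)=\frac{\prod_vd_v!}{\prod_eu_e!}\ge1.$$
Adding 1 to $u_{va}$ multiplies $1/w$ by $(u_{va}+1)/(d_v+1)\le1$.

Choose a permutation $\pi$ of $\{1,\dots,n\}$ and a word $x\in\Sigma^n$ independently and uniformly. The $n$ words $e_i=x_ix_{\pi(i)}\cdots x_{\pi^{\ell-1}(i)}$ have a count vector $\mathbf u$, which is an $\mathbb N$-circulation of total $n$.

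To obtain a given circulation $u$, first choose $(e_i)$ in $n!/\prod u_e!$ ways. This determines $x$. Then choose $\pi$ so that $e_{\pi(i)}$ starts where $e_i$ ends, in $\prod d_v!$ ways. This proves the following form of MacMahon's master theorem:
$$\Pr(\mathbf u=u)=w(u)\,q^{-n},\qquad\text{so}\qquad Z(n)=q^n\,\mathbb E[1/w(\mathbf u)].\tag{8}$$

The number $\Gamma$ of cycles of $\pi$ is distributed as a sum of independent Bernoulli variables with means $1,\frac12,\dots,\frac1n$. Hence
$$\mathbb E\,2^\Gamma=n+1,\qquad\Pr(\Gamma\ge y)\le\bigl(e(1+\log n)/y\bigr)^y.\tag{9}$$

### 5.1 The upper bound on $P(n,\ell)$

We may assume $\lambda\ge1$, so that $\ell=O(\log n)$ and $\alpha=\Omega(1/n)$. Choose $j$ with $\alpha^{1/2}\le n/q^j<q\alpha^{1/2}$. Then $1\le j<\ell-1$. Set
$$\mu=\frac{n^2}{2q^j},\qquad A=\tfrac12q^{-(\ell-1-j)},\qquad\theta=(1-1/q)A.$$
Note that $\theta\mu=\lambda$.

The weight $1/w$ strongly penalizes the rare repeats of length $\ell-1$. We exchange it for a weak penalty on the more common repeats of length $j$. This is modelled on Dyson's treatment of the dilute Bose gas [12].

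Condition on $\pi$. Cut each cycle into a linear *strand*, renumber the positions strand by strand, and reveal the letters in that order. An $\ell$-gram $e_i$ is *known* once it lies within the revealed part of the current strand, or once its cycle is finished.

Let $L\le\ell-1$ be the greatest length of a suffix of the revealed part of the current strand that has another occurrence. That occurrence must lie in a finished cycle (read periodically) or end earlier in the current strand. In both cases it is followed by a revealed letter. Between strands, $L=0$. Let $R$ count the letters that are revealed at a moment when $L\ge j$.

**Lemma 10.** $\mathbb E[e^{\theta R}/w(\mathbf u)\mid\pi]\le2^\Gamma$.

*Proof.* Define $\psi(L)=1$ for $L\le j$, and $\psi(L)=1-A(q^{L-j}-1)$ for $j\le L\le\ell-1$. Then $\psi$ is nonincreasing, with least value $\psi_*=\frac12+A$.

Reveal one letter. Let $L'$ be the new value of $L$, before any closing of the cycle. Let $\xi\le1$ be the factor by which $1/w$ of the known counts changes. We claim that
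$$\mathbb E[\xi\,\psi(L')\mid\text{past}]\le\psi(L)-\theta\,\mathbf 1_{L\ge j}.\tag{10}$$

For $L<j$ this is trivial. For $j\le L<\ell-1$, some letter extends the earlier occurrence. So the left side is at most
$$\psi(L+1)/q+1-1/q=\psi(L)-\theta.$$

For $L=\ell-1$, let $v$ be the current suffix. Suppose that $d\ge1$ known $\ell$-grams begin with $v$, and that they use $\nu\ge1$ different last letters. Each of these letters gives $L'=\ell-1$. So the left side is at most
$$\frac{(d+\nu)\psi_*+q-\nu}{q(d+1)}\le\frac{\psi_*}q+\frac{q-1}{q(d+1)}\le\frac{\psi_*}q+\frac{q-1}{2q}=\psi_*-\theta.$$
This proves (10).

Since $\psi\le1$, we have $\psi-\theta\le\psi e^{-\theta}$. Closing a cycle cannot increase $1/w$, and it increases $\psi$ by a factor of at most 2. So, using the running values of $R$ and of the known counts,
$$\psi(L)\,e^{\theta R}\,w^{-1}\,2^{-\#\text{finished cycles}}$$
is a supermartingale. It starts at 1 and ends at $e^{\theta R}2^{-\Gamma}/w(\mathbf u)$. ∎

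**Lemma 11.** There is $C_1=C_1(q)$ such that, if $\Gamma\le\varepsilon n/\ell$, then
$$\Pr\bigl(R\le(1-C_1\varepsilon)\mu\mid\pi\bigr)\le e^{-2\lambda}.$$

*Proof.* Choose $b$ with $\alpha^{-1/4}\le n/q^{j-b}<q\alpha^{-1/4}$. Then $1\le b\le j$ and $b=O(\log(1/\alpha))$.

Consider only positions $i$ preceded by at least $j$ letters in their strand. Let $c_i$ be the $j$ letters just before $i$. Let $I_i$ indicate that $c_i=c_{i'}$ for some $i'\le i-b$. Then $\sum I_i\le R$.

Let $p_i$ be the conditional mean of $I_i$ given the letters before position $i-b$. Under this conditioning the last $b$ letters of $c_i$ are still uniform. Hence
$$p_i=q^{-b}\,\bigl|\{c_{i'}:\ i'\le i-b,\ c_{i'}\text{ and }c_i\text{ share their first }j-b\text{ letters}\}\bigr|.$$

Suppose $R\le\mu$. Let $n'$ count the positions at which a value $c_i$ occurs for the first time. Then $n'\ge n-j\Gamma-R\ge(1-O(\varepsilon))n$. Group these positions by the first $j-b$ letters of $c_i$. Count the pairs within groups by Cauchy–Schwarz, and discard pairs at distance less than $b$. This gives, for some $C_2=C_2(q)$,
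$$\sum p_i\ge q^{-b}\Bigl(\frac{n'^2}{2q^{j-b}}-(b+1)n\Bigr)\ge\bigl(1-O(\varepsilon)-O(b\alpha^{1/4})\bigr)\mu\ge(1-C_2\varepsilon)\mu.$$

Put $Y_i=(1-e^{-\varepsilon})p_i-\varepsilon I_i$. Given the letters before position $i-b$, the variable $e^{Y_i}$ has mean at most 1, and every $Y_{i'}$ with $i'\le i-b$ is determined. So $\mathbb E\exp\sum Y_i\le1$ when the sum runs over one residue class modulo $b$. By Hölder's inequality, $\mathbb E\exp(b^{-1}\sum_iY_i)\le1$ for the full sum.

If $R\le(1-(C_2+2)\varepsilon)\mu$, then $\sum Y_i\ge\varepsilon^2\mu$. This event therefore has probability at most $e^{-\varepsilon^2\mu/b}$. Finally, $\varepsilon^2\mu/b\ge\alpha^{9/10}n/(2b)\ge2\lambda$ for small $\alpha$. ∎

Since $\varepsilon n/\ell\ge n^{3/4}$ and $\ell=O(\log n)$, (9) gives $\Pr(\Gamma>\varepsilon n/\ell)\le e^{-\Omega(\varepsilon n)}\le e^{-\lambda}$. Combining this with (8), (9) and Lemmas 10 and 11, we get
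$$q^{-n}Z(n)\le e^{-\lambda}+e^{-2\lambda}+(n+1)e^{-(1-C_1\varepsilon)\lambda}.$$
By (1),
$$n\log q-\log P(n,\ell)\ge(1-O(\varepsilon))\lambda-O(\log n).$$

*Remark (repeat-free codes).* Apply the same argument to a single uniform strand, without the weight $w$. Take $A=1/(q^{\ell-1-j}-1)$ and stop when $L$ reaches $\ell-1$. Now $\psi(\ell-1)=0$, $\psi\ge\frac12$ elsewhere, and $\theta\mu\ge2\lambda$. The first two cases of (10), together with Lemma 11, show that at most $3q^ne^{-(2-O(\varepsilon))\lambda}$ words are repeat-free.

### 5.2 The lower bound on $P(n,\ell)$

We use the lopsided local lemma [13]. Suppose each bad event $B$ has a set of neighbours, and that conditioning on the non-occurrence of any family of non-neighbours does not increase $\Pr(B)$. Suppose also that there are $x_B\in[0,1)$ with $\Pr(B)\le x_B\prod_{B'\sim B}(1-x_{B'})$. Then no bad event occurs with probability at least $\prod_B(1-x_B)$.

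If $B$ and its neighbours always have total probability at most $\delta\le1/4$, we may take $x_B=(1+4\delta)\Pr(B)$. This gives
$$\Pr(\text{no bad event})\ge\exp\Bigl(-(1+O(\delta))\sum_B\Pr(B)\Bigr).\tag{11}$$

**Case 1: $\alpha\le\ell^{-2}$.** We refine the argument of [5, 6]. A word with profile $u$ is determined by its first vertex and the order of the letters used on leaving each vertex. So at most $n\,w(u)$ words have profile $u$. Therefore
$$P(n,\ell)\ge n^{-1}q^n\,\mathbb E[1/w(u)],$$
where $u$ is now the profile of a uniform word.

Give the positions independent uniform labels in $[0,1]$. Call a pair of positions bad if their $\ell$-grams differ exactly in the last letter, and these last letters are ordered oppositely to the labels. Given the word, the probability that no pair is bad is exactly $1/w(u)$.

Each pair is bad with probability $(q-1)/(2N)$. This also holds for overlapping $\ell$-grams, as one sees by revealing the letters from left to right. So these probabilities sum to at most $\lambda$.

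Declare two pairs neighbours if their $\ell$-grams occupy a common position. Then $\delta=O(\ell\alpha)=O(\sqrt\alpha)$, and (11) gives
$$n\log q-\log P(n,\ell)\le(1+O(\sqrt\alpha))\lambda+\log n.$$

**Case 2: $\alpha>\ell^{-2}$.** Here $\ell$ is large, and $\ell\alpha$ need not be small. We reduce the dependence by making the counts of slightly shorter substrings exactly uniform. Put
$$t=\lceil3\log_q(1/\alpha)\rceil,\quad r=\ell-1-t,\quad\sigma=\Bigl\lfloor\frac{n-N/\ell^5-\ell}{q^{r+1}}\Bigr\rfloor,\quad s=q\sigma,\quad m=\sigma q^{r+1}.$$
Then $t=O(\log\ell)$, $q^{r+1}\le\alpha^3N$, $\sigma=\Theta(\alpha^{-2})$, $\sigma q^{-t}\le\alpha$ and $n-m=O(\sqrt\alpha\,\lambda)$.

Let $H$ be the de Bruijn graph on the vertex set $\Sigma^r$, with each edge replaced by $\sigma$ ordered parallel copies. Choose uniformly a permutation $\omega$ of the edges of $H$ such that $\omega f$ always starts where $f$ ends. There are $(s!)^{q^r}$ choices.

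The walk $f,\omega f,\dots,\omega^tf$ spells an $\ell$-gram $e(f)$. Let $v(f)$ be its prefix of length $\ell-1$. The counts of the words $e(f)$ form an $\mathbb N$-circulation of total $m$ on $G$.

Call $v\in\Sigma^{\ell-1}$ *regular* if its $r$-grams are distinct. At most $(t+1)^2q^t$ words $v$ are irregular, and each equals $v(f)$ for at most $\sigma$ edges. So only $\ell^{O(1)}$ edges $f$ have $v(f)$ irregular.

Call $\omega$ *sorted* if, for each regular $v$, the last letter of $e(f)$ is nondecreasing along the parallel edges $f$ with $v(f)=v$.

*Counting sorted permutations with a given circulation $u$.* There are at most $(\sigma!)^{q^{r+1}}/\prod d_v!$ choices for the map $f\mapsto v(f)$. Sortedness and $u$ then determine all but $\ell^{O(1)}$ of the last letters. Given all the $e(f)$, there are at most $\prod d_v!$ choices for $\omega$.

So each $u$ arises from at most $(\sigma!)^{q^{r+1}}q^{\ell^{O(1)}}$ sorted permutations. Since $s!/(\sigma!)^q\ge q^s(s+1)^{-q}$, we obtain
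$$Z(m)\ge\Pr(\text{sorted})\,q^m(s+1)^{-q^{r+1}}q^{-\ell^{O(1)}}\ge\Pr(\text{sorted})\,q^me^{-O(\sqrt\alpha\,\lambda)}.\tag{12}$$

*Bad events.* Consider pairs of walks $(f_0,\dots,f_t)$ and $(f'_0,\dots,f'_t)$ in $H$ such that:

- $f_i$ and $f_i'$ are distinct parallel edges for $i<t$, and $f_0<f_0'$;
- $f_0,\dots,f_{t-1}$ spell a regular word;
- the last letter of $f_t$ exceeds that of $f'_t$.

The associated bad event is that $\omega$ contains all the *links* $f_{i-1}\mapsto f_i$ and $f'_{i-1}\mapsto f'_i$. If no bad event occurs, then $\omega$ is sorted.

By regularity, a bad event prescribes two links at each of $t$ distinct vertices. Its probability is therefore $(s(s-1))^{-t}$. The sum of these probabilities is at most
$$M\cdot\frac{(\sigma(\sigma-1))^t}2\cdot\binom q2\sigma^2\cdot(s(s-1))^{-t}\le\frac{q-1}4N(\sigma q^{-t})^2\le\lambda.$$

Declare two bad events neighbours if they involve a common edge of $H$. At most $s^t\cdot\sigma^ts$ bad events have a given edge in a given one of the $2t+2$ places. Their total probability is at most $s(\sigma/(s-1))^t=O(\alpha)$. Hence $\delta=O(t^2\alpha)=O(\sqrt\alpha)$.

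The conditioning hypothesis follows from the usual switching argument [13, 14]. To force a link $f\mapsto f'$, exchange the images of $f$ and $\omega^{-1}f'$. This destroys only links that start at $f$ or end at $f'$. Forcing the links of $B$ in turn sends the uniform distribution to the uniform distribution on $B$, and it preserves every non-neighbouring event that held before. So conditioning on $B$ cannot decrease the probability that some member of a given family of non-neighbours occurs. This is equivalent to the hypothesis.

Now (11) and (12) give
$$Z(m)\ge q^me^{-(1+O(\sqrt\alpha))\lambda}\ge q^me^{-2\lambda}.$$

*Connectivity.* Put $\gamma=10\lambda/\ell=\Omega(N/\ell^5)$. In the model (8), the support of $\mathbf u$ has at most $\Gamma$ components. Apply (8) and (9) with $m$ in place of $n$. Since $w\ge1$ and $\log q>\frac12$, the number of $\mathbb N$-circulations of total $m$ with more than $\gamma$ components is at most
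$$q^m\Pr(\Gamma\ge\gamma)\le q^me^{-\gamma\ell/2}=q^me^{-5\lambda}\le Z(m)/2.$$

Apply Lemma 6 to the remaining circulations. The loss in the logarithm is
$$O\bigl(J\gamma\log(N/\gamma)+\ell\bigr)=O(\lambda\log^2\ell/\ell)=O(\varepsilon\lambda),$$
because $\varepsilon>\ell^{-2/5}$. Since $n-m=O(\sqrt\alpha\,\lambda)$, we conclude that
$$\log P(n,\ell)\ge n\log q-(1+O(\varepsilon))\lambda.$$
This completes the proof of Theorem 2. ∎

### 5.3 Proof of Corollary 3

Fix a small $\alpha$, take $n=\lfloor\alpha N\rfloor$, and let $\ell\to\infty$ in Theorems 1 and 2. This gives the expansion of $\Phi$ at 0.

By concavity, $\Phi(\alpha)/\alpha$ is nonincreasing. If it took the same value twice, $\Phi$ would be linear near 0, contradicting the expansion. Its limits at 0 and $\infty$ follow from the two expansions of $\Phi$.

For the uniform asymptotic formula, it suffices to consider sequences with $n\to\infty$ along which $\alpha$ converges in $[0,\infty]$.

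- If $\alpha\to0$, both sides are asymptotic to $n\log q$, by Theorem 2 and the expansion at 0.
- If the limit is positive and finite, then $\ell\to\infty$, and the error in Theorem 1 is $o(N)$.
- If $\alpha\to\infty$, that error is $O(N)$, while $\Phi(\alpha)\to\infty$. ∎

## References

1. H. M. Kiah, G. J. Puleo, O. Milenkovic, *Codes for DNA sequence profiles*, IEEE Trans. Inform. Theory 62 (2016); arXiv:1410.8837, arXiv:1502.00517.
2. P. Jacquet, C. Knessl, W. Szpankowski, *Counting Markov types, balanced matrices, and Eulerian graphs*, IEEE Trans. Inform. Theory 58 (2012).
3. Z. Chang, J. Chrisnata, M. F. Ezerman, H. M. Kiah, *Rates of DNA sequence profiles for practical values of read lengths*, arXiv:1607.02279.
4. R. Gabrys, O. Milenkovic, *Unique reconstruction of coded strings from multiset substring spectra*, arXiv:1804.04548.
5. O. Elishco, R. Gabrys, E. Yaakobi, M. Médard, *Repeat-free codes*, arXiv:1909.05694.
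6. Y. Yehezkeally, N. Polyanskii, *On codes for the noisy substring channel*, arXiv:2102.01412.
7. Y. Yehezkeally, D. Bar-Lev, S. Marcovich, E. Yaakobi, *Generalized unique reconstruction from substrings*, arXiv:2210.04471.
8. S. Schleimer, D. Wilkerson, A. Aiken, *Winnowing: local algorithms for document fingerprinting*, SIGMOD 2003.
9. H. Zheng, C. Kingsford, G. Marçais, *Lower density selection schemes via small universal hitting sets with short remaining path length*, arXiv:2001.06550.
10. O. Collins, S. Dolinar, R. McEliece, F. Pollara, *A VLSI decomposition of the deBruijn graph*, J. ACM 39 (1992).
11. R. Grigorchuk, P.-H. Leemann, T. Nagnibeda, *Lamplighter groups, de Bruijn graphs, spider-web graphs and their spectra*, arXiv:1502.06722.
12. F. J. Dyson, *Ground-state energy of a hard-sphere gas*, Phys. Rev. 106 (1957).
13. P. Erdős, J. Spencer, *Lopsided Lovász local lemma and Latin transversals*, Discrete Appl. Math. 30 (1991).
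14. L. Lu, L. Székely, *Using Lovász local lemma in the space of random injections*, Electron. J. Combin. 14 (2007).
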